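\documentclass[12pt,leqno]{amsproc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sob}{\mathbf{Sob}}

\begin{document}

\title[Well-filterification, products and perfect limits]
{Well-filterification commutes with products and perfect limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wu, Xi, Xu and Zhao proved that every $T_0$ space $X$ has a well-filterification $W(X)$. We prove that $W$ preserves arbitrary products, perfect mappings, and limits of projective systems of perfect mappings. The last property characterizes well-filteredness: the well-filtered spaces form the largest proper reflective subcategory of $T_0$ spaces whose reflector has it. The result on products also holds for the d-completion, and it answers questions of Xu, Shen, Xi and Zhao. We show that it fails for general K-fications, already for countable products. We also determine all shapes of limits that $W$ preserves.
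\end{abstract}

\maketitle

Wu, Xi, Xu and Zhao \cite{wxxz} proved that the well-filtered spaces form a reflective subcategory of the category of $T_0$ spaces. The reflection $W(X)$ of a space $X$ was later constructed by transfinite iteration \cite{sxxz}\cite{llw} and as the space of closed well-filtered determined sets \cite{xsxz}. These sets have recently been described by means of Scott open filters \cite{he}. It is known that $W$ preserves finite products \cite{xsxz}, and Xu \cite{xu} extended this to every K-fication in the sense of Keimel and Lawson \cite{kl}. Whether infinite products are preserved was asked in \cite{xsxz} and \cite{xu}. The survey \cite{xz} lists this problem for the well-filterification, for the d-completion and for general K-fications.

In this paper we strengthen the theorem of \cite{wxxz} as follows. A continuous mapping is called perfect if it is closed and has compact fibres.

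\smallskip
(A) $W$ preserves perfect mappings, and $W(\varprojlim X_i)\cong\varprojlim W(X_i)$ for every projective system of $T_0$ spaces and perfect mappings (Theorem \ref{perfect limits}).

(B) Every proper reflective subcategory of $T_0$ spaces whose reflector preserves these limits consists of well-filtered spaces (Theorem \ref{maximality}).

(C) $W(\prod_i X_i)\cong\prod_i W(X_i)$ for every family of $T_0$ spaces (Theorem \ref{products}).

\smallskip
Thus $W$ is the smallest nontrivial reflection that commutes with perfect limits. We also find all K-fications with this property, and we obtain parallel characterizations of the d-completion and the sobrification (Theorem \ref{classification}). The product problem has a positive answer for the d-completion too, and a negative one for general K-fications (Proposition \ref{counterexample}).

For (A), we lift irreducible closed sets along perfect mappings with the help of the Smyth power space. For (B), we glue spaces together along a missing generic point.

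\section{K-fications and limits}

All spaces are $T_0$ and are ordered by specialization, so that $\da x=\cl\{x\}$. Compact sets need not be Hausdorff. Irreducible sets, directed sets and filtered families are nonempty. For undefined notions see \cite{comp}\cite{jean}.

A space is a {\sl d-space} if the closure of each directed subset is the closure of a point. It is {\sl well-filtered} if each closed set that meets all members of a filtered family of compact saturated sets also meets their intersection. For the categories of sober spaces, well-filtered spaces, d-spaces and $T_0$ spaces we have
$$\Sob\subsetneq\Top_w\subsetneq\Top_d\subsetneq\Top_0.$$
Subcategories are always full and closed under homeomorphic copies.

The sobrification $S(X)$ is the set of irreducible closed subsets of $X$. Its open sets are
$$\Diamond U=\{a\in S(X): a\cap U\neq\emptyset\}\qquad (U\subseteq X \mbox{ open}),$$
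and its closed sets are the sets $\{a: a\subseteq C\}$ with $C\subseteq X$ closed. The order of $S(X)$ is inclusion, and $\Diamond$ preserves unions and finite intersections. We regard $X$ as a subspace of $S(X)$ by identifying $x$ with $\da x$.

\begin{dfn}
A {\sl Keimel--Lawson category} is a reflective subcategory of $\Top_0$ that contains a space which is not $T_1$.
\end{dfn}

These are exactly the categories that satisfy the four conditions of \cite{kl}; see \cite{sxz}. Examples are $\Sob$, $\Top_d$ and, by \cite{wxxz}, $\Top_w$. The reflector of a reflective subcategory $\KK$ is denoted by $K$, and that of $\Top_w$ by $W$.

\begin{rmk}\label{inside S}
Let $\KK$ be a Keimel--Lawson category. We recall some standard facts.

(1) Being reflective, $\KK$ is closed under limits and retracts. The Sierpi\'nski space is a retract of every non-$T_1$ space, so it belongs to $\KK$. Therefore the reflection $\eta: X\lra K(X)$ induces an isomorphism between the lattices of open sets, and $y\mapsto\eta^{-1}(\da y)$ embeds $K(X)$ in $S(X)$. We may thus assume that
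$$X\subseteq K(X)\subseteq S(X).$$
Then $X\in\KK$ if and only if $K(X)=X$. In particular, $\Sob\subseteq\KK$.

(2) An open subset of $K(X)$ is determined by its trace on $X$. Hence two continuous mappings on $K(X)$ that agree on $X$ are equal. It follows that $K(f)(a)=\cl f(a)$ for every continuous $f: X\lra Y$.

(3) A subset of $X$ is {\sl $\KK$-determined} in the sense of \cite{xu}\cite{xz} exactly when its closure belongs to $K(X)$. The space $X$ is called $\KK$-determined if $K(X)=S(X)$. For $\KK=\Top_w$ one says {\sl well-filtered determined}.

(4) If $\KK\subseteq\Top_d$, then $\cl D\in K(X)$ for each directed $D\subseteq X$. Indeed, the closure of $D$ in $K(X)$ has a greatest element $a$, and $D\subseteq a\subseteq\cl D$.
\end{rmk}

Let $X$ be the limit of a diagram $(X_j)$, with canonical mappings $p_j: X\lra X_j$. The points of a limit will be called {\sl threads}. We say that a reflector $K$ {\sl preserves} this limit if the mapping
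$$\gamma: K(X)\lra\varprojlim K(X_j),\qquad \gamma(a)=(K(p_j)(a))_j,$$
is a homeomorphism. By the first part of the next lemma, for Keimel--Lawson categories only surjectivity needs to be checked.

\begin{lem}\label{gamma}
Let $\KK$ be a Keimel--Lawson category.

(1) The mapping $\gamma$ is an embedding.

(2) Assume that $\KK\subseteq\Top_d$, and let $t\in\varprojlim K(X_j)$. Suppose that $\gamma(K(X))\cap\da t$ has a directed subset $D$ such that, for each $j$, some member of $D$ has the same $j$-th coordinate as $t$. Then $t\in\gamma(K(X))$.
\end{lem}

\begin{proof}
(1) The sets $p_j^{-1}(U)$, with $U\subseteq X_j$ open, form a subbase of $X$. So the sets $K(X)\cap\Diamond p_j^{-1}(U)=K(p_j)^{-1}(\Diamond U)$ form a subbase of $K(X)$. Since $K(X)$ is $T_0$, $\gamma$ is an embedding.

(2) By (1), $\gamma(K(X))$ is a d-space. Hence it contains an upper bound $u$ of $D$ that lies in the closure of $D$. As $\da t$ is closed, $u\le t$. The assumption on the coordinates gives $t\le u$.
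\end{proof}

A {\sl projective system} consists of spaces $X_i$, indexed by a directed set, and continuous bonding mappings $p_{ij}: X_j\lra X_i$ $(i\le j)$ with $p_{ii}=\id$ and $p_{ij}p_{jk}=p_{ik}$. In its limit the sets $p_i^{-1}(U)$, with $U\subseteq X_i$ open, form a base.

\begin{dfn}
A continuous mapping $p: E\lra B$ is {\sl perfect} if it is closed and all its fibres are compact (possibly empty). It is an {\sl ep-projection} if there is a continuous $s: B\lra E$ with $ps=\id$ and $sp\le\id$. The limit of a projective system is a {\sl perfect limit} (an {\sl ep-limit}, resp.) if all bonding mappings are perfect (ep-projections, resp.).
\end{dfn}

For an ep-projection, $p(C)=s^{-1}(C)$ for closed $C$, and $s(y)$ is the least element of $p^{-1}(y)$. So every ep-projection is a perfect surjection, and it determines $s$.

The {\sl Smyth power space} $P_S(Y)$ is the set of nonempty compact saturated subsets of $Y$, with the base of open sets $\Box U=\{Q: Q\subseteq U\}$, where $U\subseteq Y$ is open. If the empty set is admitted as a point, we write $P_S^+(Y)$. A Keimel--Lawson category $\KK$ is a {\sl Smyth category} if $P_S(Y)\in\KK$ for all $Y\in\KK$ (cf. \cite{xu}).

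\begin{rmk}\label{smyth}
(1) If $Y$ is well-filtered, then so is $P_S(Y)$ \cite{xxz}\cite{xsxz}. Thus $\Top_w$ is a Smyth category.

(2) If $\KK$ is a Smyth category and $Y\in\KK$, then $P_S^+(Y)\in\KK$. To see this, note that the topological sum $Y\sqcup\{*\}$ is in $\KK$: it is either a point or a retract of $Y\times\{0,1\}$, where $\{0,1\}$ is discrete. The continuous mappings $Q\mapsto Q\cup\{*\}$ and $Q\mapsto Q\cap Y$ make $P_S^+(Y)$ a retract of $P_S(Y\sqcup\{*\})$.
\end{rmk}

\section{Well-filterification of perfect limits}

We start with a form of Stone's theorem on limits of compact $T_0$ spaces under closed mappings \cite{stone}. A proof is included for completeness.

\begin{lem}\label{stone}
Let $X$ be the limit of a projective system $(X_i,p_{ij})$ of perfect mappings.

(1) If the sets $C_j\subseteq X_j$ are closed and $p_{jk}(C_k)\subseteq C_j$ for $j\le k$, then for each $i$,
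$$p_i\Big(\bigcap_j p_j^{-1}(C_j)\Big)=\bigcap_{j\ge i}p_{ij}(C_j).$$

(2) Each $p_i: X\lra X_i$ is perfect.
\end{lem}

\begin{proof}
(1) The left side is clearly contained in the right side. Let $x$ belong to the right side. By cofinality we may discard all indices that are not above $i$. The spaces $\Phi_j=p_{ij}^{-1}(x)$ are compact. Since $\Phi_k=p_{jk}^{-1}(\Phi_j)$, the restrictions $p_{jk}:\Phi_k\lra\Phi_j$ are closed.

Call a family $(A_j)$ admissible if each $A_j$ is a nonempty closed subset of $\Phi_j$, $A_j\subseteq C_j$, and $p_{jk}(A_k)\subseteq A_j$ for $j\le k$. The family $(C_j\cap\Phi_j)$ is admissible. By compactness and Zorn's Lemma there is a minimal admissible family $(A_j)$.

Fix $j$. Suppose that nonempty closed subsets $B_k$ of $A_k$ are given for $k\ge j$, and that the bonding mappings send them into one another. For every $l$, the set $\bigcap_{k\ge j,l}p_{lk}(B_k)$ is a filtered intersection of nonempty closed subsets of $A_l$. These sets form an admissible family, so by minimality
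\begin{equation}\label{minimal family}
A_j=\bigcap_{k\ge j}p_{jk}(B_k).
\end{equation}
Taking $B_k=A_k$, we get $p_{jk}(A_k)=A_j$ for all $k\ge j$. The nonempty compact $T_0$ space $A_j$ has a closed point $y$. We can now take $B_k=A_k\cap p_{jk}^{-1}(y)$ in (\ref{minimal family}), and obtain $A_j=\{y\}$. Hence all $A_j$ are singletons. They define a point of $\bigcap_jp_j^{-1}(C_j)$ over $x$.

(2) Every closed $C\subseteq X$ satisfies
\begin{equation}\label{closed in limit}
C=\bigcap_jp_j^{-1}(\cl p_j(C)).
\end{equation}
So $p_i(C)$ is closed by (1).

Let $\mathcal C$ be a filtered family of closed subsets of $X$, each of which meets $p_i^{-1}(x)$. Put $C_j=\bigcap_{C\in\mathcal C}p_j(C)$. For $j\ge i$, the closed sets $p_j(C)$ meet the compact set $p_{ij}^{-1}(x)$, and hence so does $C_j$. By (1) there is $t\in p_i^{-1}(x)$ with $p_j(t)\in C_j$ for all $j$. By (\ref{closed in limit}), $t\in\bigcap\mathcal C$. Thus $p_i^{-1}(x)$ is compact.
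\end{proof}

Let $p: E\lra B$ be continuous and closed, and let $b\in S(B)$. We write $M_p(b)$ for the set of minimal members of
$$\{C\subseteq E: C\mbox{ is closed and } b\subseteq p(C)\}.$$
If $e\in M_p(b)$, then $e=e\cap p^{-1}(b)$ by minimality, so $p(e)=b$. Also $e$ is irreducible: if $e=C_1\cup C_2$ with $C_1,C_2$ closed, then $b$ lies in one of the closed sets $p(C_1)$, $p(C_2)$. Thus $M_p(b)$ is an anti-chain in $S(E)$. For open $U\subseteq E$, define the open set
$$U^{\#}=B-p(E-U)=\{y\in B: p^{-1}(y)\subseteq U\}.$$

Part (1) of the next lemma is the classical construction of irreducible restrictions of a perfect mapping. It takes the place of the Topological Rudin Lemma \cite{hk}.

\begin{lem}\label{minimal lifts}
Let $p: E\lra B$ be perfect and $b\in S(B)$.

(1) Every closed $C\subseteq E$ with $b\subseteq p(C)$ contains a member of $M_p(b)$.

(2) For open $U\subseteq E$, we have $M_p(b)\subseteq\Diamond U$ if and only if $b\cap U^{\#}\ne\emptyset$.

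(3) $M_p(b)$ is compact in $S(E)$.
\end{lem}

\begin{proof}
(1) If all members of a chain of closed sets meet the compact set $p^{-1}(y)$, so does their intersection. Hence Zorn's Lemma applies.

(2) By (1), $E-U$ contains a member of $M_p(b)$ if and only if $b\subseteq p(E-U)$.

(3) Suppose that $M_p(b)\subseteq\bigcup_\alpha\Diamond U_\alpha=\Diamond\bigcup_\alpha U_\alpha$. By (2), some fibre $p^{-1}(y)$ with $y\in b$ lies in $\bigcup_\alpha U_\alpha$. It then lies in the union $U$ of finitely many $U_\alpha$. By (2) again, $M_p(b)\subseteq\Diamond U$.
\end{proof}

In the following proof we regard the inverse of a perfect mapping as a continuous mapping into a Smyth power space. This is the quasi-adjoint which Goubault-Larrecq \cite{gl} uses to study limits of sober spaces along proper mappings.

\begin{lem}\label{lifting}
For a Keimel--Lawson category $\KK$, the following are equivalent:

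(1) $\KK$ is a Smyth category;

(2) $M_p(b)\subseteq K(E)$ for every perfect $p: E\lra B$ and every $b\in K(B)$;

(3) $K(p)$ is perfect whenever $p$ is perfect.
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2). Define $\varphi: B\lra P_S^+(K(E))$ by $\varphi(y)=\ua_{K(E)}\,p^{-1}(y)$. For open $U\subseteq E$ we have $\varphi^{-1}(\Box\Diamond U)=U^{\#}$, so $\varphi$ is continuous. By Remark \ref{smyth}(2), it has a continuous extension
$$\hat\varphi: K(B)\lra P_S^+(K(E)).$$
The open set $\hat\varphi^{-1}(\Box\Diamond U)$ has trace $U^{\#}$ on $B$, so it equals $K(B)\cap\Diamond U^{\#}$. By Lemma \ref{minimal lifts}(2),
$$\hat\varphi(b)\subseteq\Diamond U\iff M_p(b)\subseteq\Diamond U.$$
Hence $\hat\varphi(b)$ and $M_p(b)$ have the same saturation in $S(E)$. Given $e\in M_p(b)$, we can therefore find $c\in\hat\varphi(b)$ and $e'\in M_p(b)$ with $e'\subseteq c\subseteq e$. As $M_p(b)$ is an anti-chain, $e=c\in K(E)$.

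(2)$\Rightarrow$(1). Let $Y\in\KK$ and
$$E=\{(Q,y)\in P_S(Y)\times Y: y\in Q\},$$
with coordinate mappings $p: E\lra P_S(Y)$ and $q: E\lra Y$. The fibres of $p$ are compact and nonempty. Let $C\subseteq E$ be closed and $Q\notin p(C)$. By the tube lemma there are open sets $\mathcal U\ni Q$ and $U\supseteq Q$ with $(\mathcal U\times U)\cap C=\emptyset$. Then $\mathcal U\cap\Box U$ is a neighbourhood of $Q$ that misses $p(C)$. So $p$ is perfect.

Let $b\in K(P_S(Y))$. By (2) and Lemma \ref{minimal lifts}, $M_p(b)$ is a nonempty compact subset of $K(E)$. Let $Q_b\in P_S(Y)$ be the saturation of its image under $K(q): K(E)\lra Y$. For open $U\subseteq Y$ we have $(q^{-1}(U))^{\#}=\Box U$, so
$$Q_b\in\Box U\iff M_p(b)\subseteq\Diamond q^{-1}(U)\iff b\cap\Box U\ne\emptyset.$$
Thus $b=\cl\{Q_b\}$. This shows that $P_S(Y)\in\KK$.

(2)$\Rightarrow$(3). Since $p$ is closed, $K(p)(a)=p(a)$. Let $C\subseteq E$ be closed. By (2) and Lemma \ref{minimal lifts}(1), $K(p)$ maps $\{a\in K(E): a\subseteq C\}$ onto the closed set $\{b\in K(B): b\subseteq p(C)\}$. The fibre of $K(p)$ over $b$ lies between $M_p(b)$ and its saturation, so it is compact.

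(3)$\Rightarrow$(2). Let $e\in M_p(b)$. The image of $\{a\in K(E): a\subseteq e\}$ under $K(p)$ is closed and contains $\da y$ for all $y\in p(e)=b$. So it contains the point $b$. Choose $a\in K(E)$ with $a\subseteq e$ and $p(a)=b$. By minimality, $e=a$.
\end{proof}

\begin{lem}\label{sufficient}
If $\KK$ is a Smyth category and $\KK\subseteq\Top_w$, then $K$ preserves perfect limits.
\end{lem}

\begin{proof}
Let $X=\varprojlim X_i$ be a perfect limit, and let $(a_i)\in\varprojlim K(X_i)$. The bonding mappings are closed, so $p_{ij}(a_j)=a_i$ for $i\le j$. Put $A=\bigcap_jp_j^{-1}(a_j)$. By Lemma \ref{stone}, each $p_i$ is perfect and $p_i(A)=a_i$. Define
$$\mathcal Q_i=\{c\in K(X): a_i\subseteq p_i(c)\}.$$
By Lemma \ref{lifting}, $M_{p_i}(a_i)\subseteq K(X)$. Lemma \ref{minimal lifts} now shows that $\mathcal Q_i$ is the saturation of $M_{p_i}(a_i)$ in $K(X)$, that it is compact, and that it meets the closed set $\{c\in K(X): c\subseteq A\}$. Moreover $\mathcal Q_j\subseteq\mathcal Q_i$ for $i\le j$.

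Since $K(X)$ is well-filtered, there is $c\in\bigcap_i\mathcal Q_i$ with $c\subseteq A$. For every $i$,
$$a_i\subseteq p_i(c)\subseteq p_i(A)=a_i.$$
Hence $\gamma(c)=(a_i)$, and $\gamma$ is a homeomorphism by Lemma \ref{gamma}(1).
\end{proof}

Remark \ref{smyth}(1) allows us to apply Lemmas \ref{lifting} and \ref{sufficient} to $\Top_w$.

\begin{thm}\label{perfect limits}
If $p$ is a perfect mapping between $T_0$ spaces, then $W(p)$ is perfect. For every projective system of $T_0$ spaces and perfect mappings, the canonical mapping
$$W(\varprojlim X_i)\lra\varprojlim W(X_i)$$
is a homeomorphism.
\end{thm}

\begin{cor}\label{WD limits}
A perfect limit of well-filtered determined spaces is well-filtered determined.
\end{cor}

\begin{proof}
Let $X$ be the limit. The mapping $\gamma: S(X)\lra\varprojlim S(X_i)$ is injective, and it maps $W(X)$ onto $\varprojlim W(X_i)=\varprojlim S(X_i)$. So $W(X)=S(X)$.
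\end{proof}

\section{Maximality of well-filteredness}

We now turn to the converse of Theorem \ref{perfect limits}. All the diagrams we need come from one construction.

\begin{dfn}
Let $(Z_l)_{l\in L}$ be a nonempty family of spaces, and let $z_l\in S(Z_l)-Z_l$. The {\sl wedge} $\bigvee_{l\in L}(Z_l,z_l)$ is the disjoint union of the sets $Z_l$, with injections $\iota_l$ and with the following topology. A set $C$ is closed if each trace $C_l=\iota_l^{-1}(C)$ is closed in $Z_l$, and the inclusion $z_l\subseteq C_l$ holds either for all $l$ or for no $l$. The set $\bar z=\bigcup_l\iota_l(z_l)$ is called the {\sl centre} of the wedge.
\end{dfn}

These sets $C$ are stable under intersections. They are stable under finite unions because each $z_l$ is irreducible. Each $\iota_l$ is continuous, and
\begin{equation}\label{centre}
\bar z=\cl\iota_l(z_l)\quad\mbox{for every } l\in L.
\end{equation}

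\begin{rmk}
The wedge is $T_0$. The closure of $\iota_l(y)$ is $\iota_l(\da y)$ if $z_l\not\subseteq\da y$, and is $\iota_l(\da y)\cup\bar z$ otherwise. In both cases its trace on $Z_l$ is $\da y$, so distinct points of one summand have distinct closures. Suppose that $\iota_l(y)$ and $\iota_m(y')$, with $l\ne m$, have the same closure. Then $\iota_m(y')\le\iota_l(y)$ gives $z_l\subseteq\da y$, and $\iota_l(y)\le\iota_m(y')$ gives $y\in z_l$. So $z_l=\da y$, which was excluded.
\end{rmk}

\begin{lem}\label{ep lemma}
Let $\KK\ne\Top_0$ be a Keimel--Lawson category. Then $K$ preserves ep-limits if and only if $\KK\subseteq\Top_d$.
\end{lem}

\begin{proof}
Assume first that $\KK\subseteq\Top_d$. Let $X=\varprojlim X_i$ be an ep-limit, and let $s_{ij}: X_i\lra X_j$ be the section associated with $p_{ij}$. By uniqueness of these sections, $s_{jk}s_{ij}=s_{ik}$. So there are continuous mappings $s_i: X_i\lra X$ with $p_js_i=s_{ij}$ and $s_i=s_js_{ij}$ for $j\ge i$.

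Let $t=(a_i)\in\varprojlim K(X_i)$, and put $c_i=\cl s_i(a_i)\in K(X)$. For $j\ge i$,
$$s_{ij}(a_i)=s_{ij}p_{ij}(a_j)\subseteq a_j.$$
Hence $c_i\subseteq c_j$ and $\gamma(c_i)\le t$. The $i$-th coordinate of $\gamma(c_i)$ is $a_i$. By Lemma \ref{gamma}, $\gamma$ is a homeomorphism.

Conversely, assume that $K$ preserves ep-limits. As $\KK\neq\Top_0$, there are a space $Z$ and a point $z\in K(Z)-Z$. Let $D$ be a directed subset of a space $Y\in\KK$. Let $P$ be the set of finite subsets of $D$, ordered by inclusion and given the Alexandroff topology. Let $V=\bigvee_{G\in P}(Z,z)$, with centre $\bar z$. Consider the following subspaces of $P\times V$:
\begin{align*}
X&=\{(F,\iota_G(y)): F,G\in P,\ F\subseteq G,\ y\in Z\},\\
X_H&=\{(F,v)\in X: F\subseteq H\}\qquad(H\in P).
\end{align*}
Define $r_H: X\lra X_H$ by $r_H(F,v)=(F\cap H,v)$. For $H\subseteq H'$, the restriction of $r_H$ to $X_{H'}$ is an ep-projection, whose section is the inclusion. So we have a projective system.

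Claim 1. $X$, with the mappings $r_H$, is the limit of this system.

A thread has the form $((F_H,\iota_G(y)))_{H\in P}$ with $G$ and $y$ fixed, $F_H\subseteq G$, and $F_H=F_{H'}\cap H$ for $H\subseteq H'$. It comes from exactly one point of $X$, namely $(\bigcup_HF_H,\iota_G(y))$. For open $O\subseteq V$, the basic open set $X\cap(\ua H\times O)$ equals $r_H^{-1}(X_H\cap(\ua H\times O))$. So $X$ has the limit topology.

Claim 2. There is $c\in K(X)$ such that, for every $H\in P$, some point $(F,v)\in c$ satisfies $H\subseteq F$.

The mapping $g_H: Z\lra X_H$, $y\mapsto(H,\iota_H(y))$, is continuous. Hence $a_H=\cl g_H(z)$ belongs to $K(X_H)$. By (\ref{centre}),
$$a_H=\{(F,v)\in X_H: v\in\bar z\}.$$
So $r_H(a_{H'})=a_H$ for $H\subseteq H'$. Since $K$ preserves the limit, there is $c\in K(X)$ with $\cl r_H(c)=a_H$ for all $H$. The open subset $\{(F,v)\in X_H: F=H\}$ of $X_H$ meets $a_H$, so it meets $r_H(c)$. This proves Claim 2.

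By recursion on $|F|$, choose a monotone mapping $h: P\lra D$ such that $h(F)$ is an upper bound of $F$. Then $f(F,v)=h(F)$ defines a continuous mapping $f: X\lra Y$. By Claim 2, $f(c)$ is cofinal in $D$. Therefore $\cl D=\cl f(c)\in K(Y)=Y$, and $Y$ is a d-space.
\end{proof}

In the next lemma we start from a wedge of copies of $B$ and replace them, one at a time, by copies of a minimal lift.

\begin{lem}\label{sequence}
Let $p: E\lra B$ be continuous and closed, $b\in S(B)-B$ and $e\in M_p(b)$. There are a projective system $(X_n)_{n\ge0}$ with limit $X_\infty$ and a continuous mapping $\nabla: X_\infty\lra E$ with image $e$, which have the following properties.

(1) The bonding mappings are closed. They are perfect if $p$ is perfect, and surjective if $b=B$.

(2) If $\KK$ is a Keimel--Lawson category, $b\in K(B)$ and $K$ preserves this limit, then $e\in K(E)$.

(3) If $b=B$ and $B$ is directed, then each $X_n$ has a dense directed subset.
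\end{lem}

\begin{proof}
The set $e$ is not a point closure, since $e=\da x$ would give $b=\da p(x)$. So the subspace $e$, together with its irreducible closed subset $e$, can be a summand of a wedge. For $0\le n\le\infty$, let $X_n$ be the wedge over $l=0,1,2,\dots$ whose $l$-th summand is $(e,e)$ for $l<n$ and $(B,b)$ for $l\ge n$. For $n\le m\le\infty$, let $r_{nm}: X_m\lra X_n$ act as $p$ on the summands with $n\le l<m$, and as the identity on the others.

For closed sets $C'\subseteq B$ and $C\subseteq e$ we have
$$e\subseteq p^{-1}(C')\iff b\subseteq C',\qquad\quad b\subseteq p(C)\iff C=e.$$
The first equivalence shows that $r_{nm}$ is continuous. The second, which expresses the minimality of $e$, shows that $r_{nm}$ is closed. Each fibre of $r_{nm}$ is a singleton or a set $\iota_l(e\cap p^{-1}(y))$. Together with $p(e)=b$, this gives (1).

A thread of $(X_n)_{n<\infty}$ stays in the summands with one fixed index $l$, and is determined by its coordinate in $X_{l+1}$, which is an arbitrary point of $e$. So the mappings $r_{n\infty}$ give a continuous bijection from $X_\infty$ onto the limit. It is a homeomorphism, because every closed $C\subseteq X_\infty$ equals $\bigcap_nr_{n\infty}^{-1}(r_{n\infty}(C))$ and the sets $r_{n\infty}(C)$ are closed. Let $\nabla$ be the inclusion $e\lra E$ on every summand. The preimage of a closed set has the same trace on all summands, so $\nabla$ is continuous.

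For (2), let $a_n$ be the centre of $X_n$. By (\ref{centre}), $a_n=\cl\iota_n(b)\in K(X_n)$. Also $r_{nm}(a_m)=a_n$. Hence there is $c\in K(X_\infty)$ with $r_{n\infty}(c)=a_n$ for all $n$. Taking $n=1$, we see that $c$ contains the whole summand with index $0$. So $e=\nabla(c)\in K(E)$.

For (3), the directed set $\iota_n(B)$ is dense in $X_n$ by (\ref{centre}).
\end{proof}

\begin{thm}\label{maximality}
Let $\KK\ne\Top_0$ be any reflective subcategory of $\Top_0$. If $K$ preserves the limits of projective systems of perfect surjections, then $\KK\subseteq\Top_w$. Consequently, $\Top_w$ is the largest proper reflective subcategory of $\Top_0$ whose reflector preserves perfect limits.
\end{thm}

\begin{proof}
Let $Y\in\KK$, let $B$ be a filtered family of compact saturated subsets of $Y$, and let $C\subseteq Y$ be a closed set that meets every member of $B$. We must show that $C$ meets $\bigcap B$. We may assume that no member of $B$ is contained in all the others.

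Order $B$ by reverse inclusion and give it the Alexandroff topology. Then $B$ is directed and has no greatest element, so $b=B$ belongs to $S(B)-B$. Put
$$E=\{(Q,y)\in B\times Y: y\in Q\cap C\},$$
with coordinate mappings $p: E\lra B$ and $q: E\lra Y$. If $(Q,y)\in E$ and $Q'\le Q$, then $(Q',y)\in E$. Hence $p$ maps lower sets to lower sets, and so it is closed. Its fibres are compact and nonempty. By Lemma \ref{minimal lifts}(1) there is $e\in M_p(b)$. Lemma \ref{sequence} gives a system of perfect surjections, whose limit is preserved by $K$.

Claim. $\cl q(e)=\da y$ for some $y\in Y$.

Suppose first that $\KK$ is a Keimel--Lawson category. Since ep-projections are perfect surjections, $\KK\subseteq\Top_d$ by Lemma \ref{ep lemma}. So $b\in K(B)$ by Remark \ref{inside S}(4), and $e\in K(E)$ by Lemma \ref{sequence}(2). Hence $\cl q(e)\in K(Y)=Y$.

Otherwise all spaces in $\KK$ are $T_1$. By Lemma \ref{sequence}(3), every continuous mapping from $X_n$ to a $T_1$ space is constant. The one-point space is in $\KK$, being the empty product, so it is the reflection of each $X_n$. Therefore $K(X_\infty)$ is a point. It follows that $q\nabla$ is constant, that is, $q(e)$ is a singleton. The Claim is proved.

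As $q(e)\subseteq C$, we have $y\in C$. As $p(e)=B$, the set $q(e)\subseteq\da y$ meets each $Q\in B$. Each $Q$ is saturated, so $y\in C\cap\bigcap B$. Thus $Y$ is well-filtered. The last assertion now follows from Theorem \ref{perfect limits}.
\end{proof}

The same lemmas identify all K-fications that preserve perfect limits. They also characterize d-spaces and sober spaces.

\begin{thm}\label{classification}
Let $\KK\ne\Top_0$ be a Keimel--Lawson category.

(1) $K$ preserves ep-limits if and only if $\KK\subseteq\Top_d$.

(2) $K$ preserves perfect limits if and only if $\KK\subseteq\Top_w$ and $\KK$ is a Smyth category. In this case $K$ also preserves perfect mappings.

(3) $K$ preserves both ep-limits and the limits of projective sequences of closed surjections if and only if $\KK=\Sob$.
\end{thm}

\begin{proof}
(1) This is Lemma \ref{ep lemma}.

(2) Sufficiency is Lemma \ref{sufficient}. Assume that $K$ preserves perfect limits. Then $\KK\subseteq\Top_w$ by Theorem \ref{maximality}, and it remains to check condition (2) of Lemma \ref{lifting}. Let $p: E\lra B$ be perfect, $b\in K(B)$ and $e\in M_p(b)$. If $b$ is not a point closure, then $e\in K(E)$ by Lemma \ref{sequence}. If $b=\da y$, choose $x\in e$ with $p(x)=y$. The closed set $p(\da x)$ contains $b$, so $e=\da x\in K(E)$.

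(3) Assume that $K$ preserves these limits. By (1), $\KK\subseteq\Top_d$. Suppose that some $Y\in\KK$ has an irreducible closed subset $A$ which is not a point closure. Let $B$ be the set of nonempty open subsets of the subspace $A$, with the Alexandroff topology of reverse inclusion. It is directed. It has no greatest element, since a point lying in every nonempty open subset of $A$ would be dense in $A$. So $b=B$ belongs to $K(B)-B$.

Put $E=\{(U,y)\in B\times A: y\in U\}$. As in the proof of Theorem \ref{maximality}, the first coordinate mapping $p: E\lra B$ is a closed surjection. If a closed set $C\subseteq E$ omits a point $(U,y)$, it misses $\ua U\times U'$ for some open neighbourhood $U'$ of $y$ in $A$. Then $U\cap U'\notin p(C)$. This shows that $E\in M_p(b)$. By Lemma \ref{sequence}, $E\in K(E)$. Its image under the second coordinate mapping is $A$, so $A\in K(Y)=Y$, a contradiction.

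Conversely, $S$ preserves ep-limits by (1). Let $X$ be the limit of a sequence $(X_n)$ with closed bonding mappings, and let $(a_n)\in\varprojlim S(X_n)$. Each $a_{n+1}$ is mapped onto $a_n$. Choosing preimages successively, we see that $c=\bigcap_np_n^{-1}(a_n)$ satisfies $p_n(c)=a_n$ for all $n$. Any two basic open sets meeting $c$ can be written as $p_n^{-1}(U)$ and $p_n^{-1}(U')$ with the same $n$. Then $U\cap U'$ meets $a_n=p_n(c)$. So $c$ is irreducible and $\gamma(c)=(a_n)$.
\end{proof}

\begin{rmk}
Neither half of the definition of a perfect mapping can be omitted from the limit formula of Theorem \ref{perfect limits}.

(1) Since $\Top_w\ne\Sob$, Theorem \ref{classification} shows that $W$ fails to preserve the limit of some sequence of closed surjections.

(2) Let every $X_n$ be the chain $\mathbb N$ with the Alexandroff topology, with bonding mapping $p(x)=x+1$. The limit is empty, whereas the points $\mathbb N\in W(X_n)$ form a thread. Here $p$ is injective. It is even proper in the sense of \cite{gl}: the set $\da p(C)$ is closed for closed $C$, and each $p^{-1}(\ua y)$ is compact.
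\end{rmk}

\section{Well-filterification preserves arbitrary products}

The case of finitely many factors in the next theorem is due to \cite{xsxz} for $W$ and to \cite{xu} in general. We use the familiar device of changing finitely many coordinates at a time, which also appears in He's proof \cite{he} that products of Scott well-filtered dcpos are Scott well-filtered.

\begin{thm}\label{products}
Let $\KK\subseteq\Top_d$ be a Keimel--Lawson category. For every family $(X_i)_{i\in I}$ of $T_0$ spaces, the canonical mapping
$$K\Big(\prod_{i\in I}X_i\Big)\lra\prod_{i\in I}K(X_i)$$
is a homeomorphism. In particular, the well-filterification and the d-completion preserve arbitrary products.
\end{thm}

\begin{proof}
Let $X=\prod_iX_i$ and $L=\gamma(K(X))$. Then $X\subseteq L\subseteq\prod_iK(X_i)$, and $L\in\KK$ by Lemma \ref{gamma}(1). Fix $t=(a_i)\in\prod_iK(X_i)$. For $x\in X$ and finite $F\subseteq I$, let $x^F$ be the point whose $i$-th coordinate is $a_i$ for $i\in F$ and $x_i$ for $i\notin F$.

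Claim. $x^F\in L$ for all $x\in X$ and all finite $F\subseteq I$.

This holds for $F=\emptyset$. Assume that it holds for $F$ and all $x$, and let $k\notin F$. Fix $x$, and let $u: K(X_k)\lra\prod_iK(X_i)$ send $c$ to the point obtained from $x^F$ by replacing its $k$-th coordinate by $c$. Then $u$ is continuous, and $u(X_k)\subseteq L$ by the assumption. As $L\in\KK$, the restriction of $u$ to $X_k$ extends to a continuous mapping $K(X_k)\lra L$. By Remark \ref{inside S}(2), this extension is $u$. So $x^{F\cup\{k\}}=u(a_k)\in L$, which proves the Claim.

Now choose $x\in X$ with $x_i\in a_i$ for every $i$. The points $x^F$ then form a directed subset of $L\cap\da t$, and the $i$-th coordinate of $x^{\{i\}}$ is $a_i$. By Lemma \ref{gamma}(2), $t\in L$.
\end{proof}

The next corollary answers the questions on products of well-filtered determined sets and spaces in Section 5 of \cite{xz}.

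\begin{cor}\label{WD products}
Let $\KK\subseteq\Top_d$ be a Keimel--Lawson category, for instance $\Top_w$. Every product of $\KK$-determined sets is $\KK$-determined, and so is every product of $\KK$-determined spaces.
\end{cor}

\begin{proof}
Let $X=\prod_iX_i$. If $\cl A_i\in K(X_i)$ for all $i$, then $\cl\prod_iA_i=\prod_i\cl A_i$ is a point of $S(X)$ with coordinates $\cl A_i$. By Theorem \ref{products}, some point of $K(X)$ has the same coordinates. The two points coincide, by Lemma \ref{gamma}(1) applied to $\Sob$. The assertion on spaces follows as in Corollary \ref{WD limits}.
\end{proof}

We show next that $W$ preserves no other shape of limits, apart from those which reduce to products of retracts.

\begin{prop}\label{shapes}
Let $\KK\subseteq\Top_d$ be a Keimel--Lawson category and $J$ a small category. Then $K$ preserves the limits of all diagrams $J\lra\Top_0$ if and only if there are morphisms $u_j$ with codomain $j$, one for each object $j$, such that $fu_j=u_k$ for every $f: j\lra k$.
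\end{prop}

\begin{proof}
Assume that $K$ preserves these limits. Choose $Z$ and $z\in K(Z)-Z$. Let $X_j$ be the wedge of copies of $(Z,z)$ indexed by all morphisms $u$ with codomain $j$. For $f: j\lra k$, the formula $\iota_u(y)\mapsto\iota_{fu}(y)$ defines a continuous mapping $X_j\lra X_k$, and we obtain a diagram of shape $J$. By (\ref{centre}), the centres form a point of $\varprojlim K(X_j)$. So $\varprojlim X_j$ is not empty. A thread $(\iota_{u_j}(y_j))_j$ provides the morphisms $u_j$.

Conversely, suppose that the $u_j$ are given, and let $T$ be a diagram of shape $J$. On a connected component of $J$ all $u_j$ have the same domain $o$, and $u_ou_o=u_o$. The threads of $T$ over this component are the families $(T(u_j)(x))_j$ with $T(u_o)(x)=x$. So the limit over the component is the retract of $T(o)$ that splits the idempotent $T(u_o)$, and every functor preserves it. The limit over $J$ is the product of these limits, and Theorem \ref{products} applies.
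\end{proof}

For instance, $W$ does not preserve all equalizers, nor all pullbacks. Finally, the hypothesis $\KK\subseteq\Top_d$ cannot be removed from Theorem \ref{products} or Corollary \ref{WD products}. So the questions of \cite{xu}\cite{xz} on products for arbitrary Keimel--Lawson categories have negative answers.

\begin{prop}\label{counterexample}
There are a Keimel--Lawson category $\KK$ and $\KK$-determined $T_1$ spaces $X_1,X_2,\dots$ whose product is not $\KK$-determined and is not preserved by $K$.
\end{prop}

\begin{proof}
Call a subset $T$ of a nonempty closed set $A$ {\sl $\sigma$-dense} in $A$ if $T$ meets $\bigcap_nU_n$ whenever $U_0,U_1,\dots$ are open sets each of which meets $A$. Let $K(X)$ be the set of nonempty closed subsets of $X$ that have a $\sigma$-dense subset of cardinality less than $\aleph_\omega$. Clearly $X\subseteq K(X)\subseteq S(X)$. Let $\KK$ consist of the spaces with $K(X)=X$. It contains all sober spaces.

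Claim. $K(X)\in\KK$ for every space $X$.

Let $\mathcal A$ be a nonempty closed subset of $K(X)$ with a $\sigma$-dense subset $\mathcal T$ such that $|\mathcal T|<\aleph_\omega$. Put $A=\cl\bigcup\mathcal A$. An open set $U$ meets $A$ if and only if $\Diamond U$ meets $\mathcal A$. For each $a\in\mathcal T$, choose a $\sigma$-dense subset $T_a$ of $a$ with $|T_a|<\aleph_\omega$. Let
$$\mathcal T_m=\{a\in\mathcal T: |T_a|\le\aleph_m\}\qquad(m<\omega).$$
Some $\mathcal T_m$ is $\sigma$-dense in $\mathcal A$. Otherwise, for each $m$ there would be countably many open sets, each meeting $\mathcal A$, whose intersection misses $\mathcal T_m$. The intersection of all these open sets would miss $\mathcal T$.

For such an $m$, put $T=\bigcup_{a\in\mathcal T_m}T_a$. Then $|T|<\aleph_\omega$. If open sets $U_0,U_1,\dots$ all meet $A$, some $a\in\mathcal T_m$ lies in every $\Diamond U_n$, and then $T_a$ meets $\bigcap_nU_n$. So $T$ is $\sigma$-dense in $A$. Hence $A\in K(X)$, and $\mathcal A$ is the closure of the point $A$. The Claim is proved.

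If $f: X\lra Y$ is continuous and $T$ is $\sigma$-dense in $a$, then $f(T)$ is $\sigma$-dense in $\cl f(a)$. So for $Y\in\KK$, the mapping $a\mapsto\cl f(a)$ is a continuous extension $K(X)\lra Y$ of $f$. It is unique, because open sets of $K(X)$ are determined by their traces on $X$. Thus $\KK$ is a Keimel--Lawson category with reflector $K$.

For $n\ge1$, let $X_n$ be a set of cardinality $\aleph_n$ whose proper closed subsets are the subsets of smaller cardinality. These subspaces are discrete, so the irreducible closed sets are the singletons and $X_n$. Since $\aleph_n$ is regular and uncountable, $X_n$ is $\sigma$-dense in itself. Hence $K(X_n)=S(X_n)$.

The space $X=\prod_{n\ge1}X_n$ is irreducible. A dense subset of $X$ has a dense image in each $X_n$, so it has at least $\aleph_\omega$ points. Therefore the whole space $X$ is a point of $S(X)-K(X)$. By Lemma \ref{gamma}(1), it is the only point of $S(X)$ with coordinates $(X_n)_{n\ge1}$. So $\gamma: K(X)\lra\prod_nK(X_n)$ is not surjective.
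\end{proof}

\begin{thebibliography}{99}

\bibitem{comp} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott, {\it Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{jean} J. Goubault-Larrecq, {\it Non-Hausdorff Topology and Domain Theory}, Cambridge University Press, 2013.

\bibitem{gl} J. Goubault-Larrecq, On the preservation of projective limits by functors of non-deterministic, probabilistic, and mixed choice, arXiv:2407.10235.

\bibitem{he} Z. He, A study for well-filtered spaces, arXiv:2611.01518.

\bibitem{hk} R. Heckmann and K. Keimel, Quasicontinuous domains and the Smyth powerdomain, {\it Electron. Notes Theor. Comput. Sci.} 298 (2013), 215--232.

\bibitem{kl} K. Keimel and J. D. Lawson, D-completions and the d-topology, {\it Ann. Pure Appl. Logic} 159 (2009), 292--306.

\bibitem{llw} B. Liu, Q. Li and G. Wu, Well-filterifications of topological spaces, {\it Topology Appl.} 279 (2020), 107245.

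\bibitem{sxxz} C. Shen, X. Xi, X. Xu and D. Zhao, On well-filtered reflections of $T_0$ spaces, {\it Topology Appl.} 267 (2019), 106869.

\bibitem{sxz} C. Shen, X. Xi and D. Zhao, The reflectivity of some categories of $T_0$ spaces in domain theory, {\it Rocky Mountain J. Math.} 54 (2024), 1149--1166.

\bibitem{stone} A. H. Stone, Inverse limits of compact spaces, {\it General Topology Appl.} 10 (1979), 203--211.

\bibitem{wxxz} G. Wu, X. Xi, X. Xu and D. Zhao, Existence of well-filterifications of $T_0$ topological spaces, arXiv:1906.10832.

\bibitem{xu} X. Xu, A direct approach to $K$-reflections of $T_0$ spaces, {\it Topology Appl.} 272 (2020), 107076.

\bibitem{xsxz} X. Xu, C. Shen, X. Xi and D. Zhao, On $T_0$ spaces determined by well-filtered spaces, {\it Topology Appl.} 282 (2020), 107323.

\bibitem{xxz} X. Xu, X. Xi and D. Zhao, A complete Heyting algebra whose Scott space is non-sober, {\it Fund. Math.} 252 (2021), 315--323.

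\bibitem{xz} X. Xu and D. Zhao, Some open problems on well-filtered spaces and sober spaces, {\it Topology Appl.} 301 (2021), 107540; arXiv:2005.00539.

\end{thebibliography}

\end{document}
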